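\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vmax}{v_{\max}}

\title{Provably Near-Optimal Reordering in Payments Systems\\ Using Classical Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The liquidity that a high-value payment system needs depends on the order in which it settles payments. McMahon et al.\ reduced this need by reordering batches with a hybrid quantum annealer, but their method has no performance guarantee and deteriorates beyond a few hundred payments. We give a deterministic classical algorithm that is near-optimal for batches of every size. For $k$ participants and any $\eps>0$, its order needs at most the minimum liquidity plus $\eps$ times the largest single payment, and therefore at most $1+\eps$ times the minimum aggregate liquidity. Its running time is a factor depending only on $k$ and $\eps$, times a fixed polynomial in the input length. To our knowledge, the best previous ratio was $3/2$, proved in 1998 for the two-participant special case known as the stock size problem. Unless $\mathrm P=\mathrm{NP}$, the running time cannot be made polynomial in either $k$ or $1/\eps$. The result is theoretical: the factor in our running time is far too large for operational use.
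\end{abstract}

\noindent\textbf{\textit{JEL Codes:}} C61, C63, E42, E58

\section{Introduction}

A high-value payment system (HVPS) with real-time gross settlement executes a payment only when the sender can cover all of it. Participants can fund their payments with their own liquidity, which is costly, or with incoming payments, which may arrive late~\cite{BG}. A good settlement order allows the same funds to be used many times, so the order matters both to participants and to the central banks that oversee these systems.

McMahon et al.~\cite{McM} proposed a pre-processor that collects a batch of payments and reorders it to minimize the additional liquidity required. With a hybrid quantum annealer and batches of 70 Canadian payments, they saved an average of C\$240 million per day over first-in, first-out (FIFO) settlement. They could not certify how far their orders were from the optimum, and they put the usable batch size at about 200. For some larger batches their solver did worse than FIFO.

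In this paper we show that their optimization problem can be solved to any prescribed accuracy by a classical algorithm whose running time is polynomial in the batch size. Let $B^*$ be the minimum additional liquidity, $\vmax$ the largest payment, and $k$ the number of participants. For arbitrary opening positions, our algorithm returns an order that needs additional liquidity of at most
\[
B^*+\eps\,\vmax ,
\]
in time $f(k,\eps)$ times a polynomial whose degree depends on neither $k$ nor $\eps$ (Theorem~\ref{thm:main}). The error does not grow with the number of payments or with their total value. In particular, the aggregate maximum net debit position, which is the measure reported in~\cite{McM}, is within a factor $1+\eps$ of its minimum for the batch.\footnote{An algorithm with this ratio and this form of running time is called an efficient polynomial-time approximation scheme (EPTAS). It is natural to treat $k$ as a parameter, since the membership of a system stays fixed as its batches grow.}

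The main obstacle is that payment values cannot simply be rounded, because a small error in each of many payments adds up to a large error in the balances. We prove that every order can be imitated by a nested pattern of bounded size in which these errors cancel. The algorithm tries all such patterns and fills each one by solving a mixed-integer program with a bounded number of integer variables.

We report no experiments. Our bound on $f$ involves towers of exponentials, so we claim no advantage in running time on the batches of~\cite{McM}. What the theorem establishes is that, for a given membership and accuracy, growing batches cause no combinatorial explosion for a classical computer.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:method} describes the model and the algorithm. Section~\ref{sec:results} gives the guarantees and their limits, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices, with the central argument in Appendix~\ref{app:structure}.

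\section{Literature Review}\label{sec:lit}

Research on liquidity-saving mechanisms studies queues in which payments are offset against each other~\cite{MM}. The associated algorithms choose a set of payments that can be settled simultaneously~\cite{GJL,BS}. The pre-processor of~\cite{McM}, which has also been considered for the Eurosystem's T2~\cite{T2}, must instead settle every payment and must do so one payment at a time. We know of no approximation ratio for this problem in the payments literature.

A special case has a longer history in operations research. In the \emph{stock size problem}, numbers with sum zero must be ordered so that all partial sums are nonnegative and the largest is as small as possible. This is payment reordering with two participants, no opening liquidity, and equal total flows in the two directions. Kellerer, Kotov, Rendl and Woeginger~\cite{KKRW} noted that it is NP-hard and gave a $3/2$-approximation. Newman, R\"oglin and Seif~\cite{NRS} gave a $1.79$-approximation for the version in which positive and negative numbers must alternate. We are not aware of later improvements to either ratio. We reduce both to $1+\eps$.

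A third strand concerns the Steinitz lemma, which bounds the partial sums of a well-chosen ordering of vectors~\cite{GS} and has many uses in scheduling~\cite{Sev}. Recent work improves the dependence on the dimension in the Euclidean case~\cite{DJJ,OAI}. These are worst-case bounds. They leave an error at least comparable to the longest vector, which can be as large as the optimum itself. We use the lemma as a subroutine in order to approach the optimum of each individual instance.

Several of our techniques have precedents. Mixed-integer programs with few integer variables~\cite{Len} are an established route to approximation schemes~\cite{Jan}. Our structural proof removes regions of space one at a time, much as states are eliminated when an automaton is converted to a regular expression. It measures progress by a dimension, an idea related to the rank that Leroux and Schmitz~\cite{LS} use for vector addition systems. Our hardness proof for many participants adapts arguments about chip-firing games~\cite{PP,KT}.

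\section{Methodology}\label{sec:method}

We first state the problem and translate it into a question about ordering vectors inside a ball. We then describe the program that the algorithm solves, and how its solution becomes a queue order. Throughout, $|\cdot|$ is the Euclidean norm.

\subsection{High-Value Payment Systems}

A batch consists of $n$ payments, with positive rational values, among $k$ participants. For an order $\pi$, define
\begin{equation}
b_\alpha(\pi)=\max\Big\{0,\ \max_t\big(-h_\alpha-\Delta_\alpha(\pi,t)\big)\Big\},\qquad
B(\pi)=\sum_\alpha b_\alpha(\pi),\qquad
L(\pi)=B(\pi)+\sum_\alpha h_\alpha ,
\end{equation}
where:

\medskip
\begin{tabular}{r p{0.76\textwidth}}
$h_\alpha\ge0$ & is the liquidity available to participant $\alpha$ before the batch, namely its net position plus its maximum net debit position (mNDP) so far\\
$\Delta_\alpha(\pi,t)$ & is the value that $\alpha$ receives, less the value that it sends, in the first $t$ payments\\
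$B(\pi)$ & is the additional liquidity required, the objective minimized in~\cite{McM}\\
$L(\pi)$ & is the aggregate mNDP after the batch, since net positions sum to zero.
\end{tabular}
\medskip

Write $B^*$ and $L^*$ for the minima. The sender of the largest payment must hold its value at some time, so $\vmax\le L^*$. We say that opening balances $\ell\ge0$ \emph{fund} $\pi$ if $\ell_\alpha+\Delta_\alpha(\pi,t)\ge0$ for all $\alpha$ and $t$.

The total change $\Delta_\alpha=\Delta_\alpha(\pi,n)$ does not depend on $\pi$. Hence every order has $b_\alpha(\pi)\ge\underline b_\alpha:=\max\{0,-h_\alpha-\Delta_\alpha\}$. An elementary rule, which extends the simplest bound in~\cite{KKRW}, gives a first upper bound. Let $\mu_\alpha$ be the largest payment that $\alpha$ sends, or zero if it sends none.

\begin{lemma}\label{lem:greedy}
Suppose that $\ell_\alpha\ge0$ and $\ell_\alpha+\Delta_\alpha\ge\mu_\alpha$ for all $\alpha$. Starting from $\ell$, repeatedly settle the oldest outstanding payment of any participant that can afford it. This rule settles the whole batch.
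\end{lemma}

\begin{proof}
Suppose that it stops while a nonempty set $U$ of participants still has payments to send. Each $\alpha\in U$ then holds less than $\mu_\alpha$. All remaining payments originate in $U$, so settling them cannot raise the total balance of $U$. But the closing total of $U$ is at least $\sum_{\alpha\in U}\mu_\alpha$, a contradiction.
\end{proof}

Taking $\ell=h+\underline b+\mu$ shows that $B^*\le\sum_\alpha\underline b_\alpha+k\vmax$. Every optimal order $\pi^*$ therefore satisfies
\begin{equation}\label{eq:box}
0\le b_\alpha(\pi^*)-\underline b_\alpha\le k\vmax\qquad\text{for all }\alpha .
\end{equation}

\subsection{Geometric Formulation of Queue Optimization}

Choose units so that $\vmax=1$. Consider opening balances with $0\le\ell_\alpha\le n$ and $\ell_\alpha+\Delta_\alpha\ge0$. These may be much larger than any payment, so we move most of the funds to a fictitious outside account $\omega$. The \emph{extended batch} contains the original payments and, for each $\alpha$, a further $\lfloor\ell_\alpha\rfloor$ unit withdrawals from $\omega$ to $\alpha$ and $\lfloor\ell_\alpha+\Delta_\alpha\rfloor$ unit deposits from $\alpha$ to $\omega$. Participant $\alpha$ opens the extended batch with $\ell_\alpha-\lfloor\ell_\alpha\rfloor$. Its opening and closing balances then both lie in $[0,1)$.

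\begin{lemma}\label{lem:bounded}
Let $\Lambda=(6k^4)^{k+1}$. If $\ell$ funds some order of the batch, then the extended batch has an order in which the balances of the $k$ participants are always nonnegative and sum to at most $\Lambda+k$.
\end{lemma}

The proof is in Appendix~\ref{app:bounded}. Represent each payment of the extended batch by the change that it causes in the $k$ balances, divided by $2\Lambda$. In the order of Lemma~\ref{lem:bounded}, all partial sums of these vectors lie in the unit ball.

It thus suffices to study the following problem, in which $n$ now denotes the number of vectors. We are given $a_1,\dots,a_n\in\mathbb Q^d$ and a rational $\delta\in(0,1]$. Some unknown order has its set $K$ of partial sums, including $0$, inside the unit ball. We seek an order whose partial sums all lie within $\delta$ of $K$.

\subsection{Templates and the Mixed-Integer Solver}\label{sec:templates}

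Fix $\gamma>0$ and a rational grid of half-open cubes of diameter at most $\gamma$. Keep the finitely many cubes that meet the closed ball of radius 2.

A \emph{template} is a rooted ordered tree in which each internal node is marked as a \emph{chain} or a \emph{bag}. Each leaf or bag $u$ is labelled with a cube $Q_u$. Informally, a leaf stands for one vector in its cube. A chain executes each of its children once, in order. A bag executes its children any number of times, with a total displacement in its cube.

A \emph{filling} assigns some of the input vectors to leaves whose cubes contain them, using no vector twice. It also gives each node $u$ an integer multiplicity $m_u\ge0$. Let $n_u$ and $S_u$ be the number and the sum of the vectors assigned in the subtree of $u$. We require
\begin{align}
&m_u=n_u &&\text{if $u$ is a leaf,}\label{eq:f1}\\
&m_w=m_u &&\text{if $w$ is a child of a chain $u$,}\label{eq:f2}\\
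&m_u\le n_u\le n\,m_u,\quad \operatorname{dist}(S_u,m_u\overline{Q}_u)\le\gamma &&\text{if $u$ is a bag.}\label{eq:f3}
\end{align}
Here $m_u\overline Q_u$ is the closed cube scaled by $m_u$ about the origin. By induction, every node has $m_u\le n_u$, and $m_u=0$ only if $n_u=0$. A filling is \emph{exact} if all the distances in~\eqref{eq:f3} are zero. It is \emph{complete} if it uses all the vectors and the root has multiplicity one.

To find a filling for a template with at most $s$ nodes, subdivide each cube into subcubes of diameter at most $\theta=\gamma/(ds(s+1))$. Introduce a continuous variable $x_{iu}\ge0$ for each vector $a_i$ and each leaf $u$ with $a_i\in Q_u$. Introduce an integer variable $y_{Cu}$ for each subcube $C$ and each leaf $u$. Impose
\begin{equation}\label{eq:milp}
\sum_u x_{iu}=1\quad\text{for all }i,\qquad \sum_{i:\,a_i\in C}x_{iu}=y_{Cu}\quad\text{for all }C,u,\qquad m_{\rm root}=1,
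\end{equation}
together with the exact form of \eqref{eq:f1}--\eqref{eq:f3}. In these constraints the $m_u$ are integer variables, and $n_u$ and $S_u$ are linear functions of $x$. Every complete exact filling gives a solution of this mixed-integer linear program. Appendix~\ref{app:round} proves an approximate converse.

\begin{lemma}\label{lem:round}
Any solution of the program can be converted into a complete filling in polynomial time.
\end{lemma}

\subsection{From Solver Results to a Queue Order}\label{sec:assembly}

We use the Steinitz lemma in the form proved by Grinberg and Sevast'yanov~\cite{GS}: vectors in $\R^d$ with norms at most 1 and sum zero can be ordered so that every partial sum has norm at most $d$. Their proof finds the order in polynomial time by linear programming. By subtracting the mean, we can order any vectors $z_1,\dots,z_N$ so that their partial sums $Y_t$ satisfy
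\begin{equation}\label{eq:steinitz}
\Big|Y_t-\frac tN Y_N\Big|\le 2d\max_j|z_j|\qquad(0\le t\le N).
\end{equation}

A \emph{word} is a possibly empty sequence of input vectors, and its \emph{displacement} is its sum. We \emph{assemble} a filling from the leaves upward. Each node $u$ produces $m_u$ words, which together contain each vector of its subtree exactly once:
\begin{itemize}
\item A leaf turns each of its vectors into a word.
\item A chain forms its $i$th word by concatenating the $i$th words of its children.
\item A bag with $m_u\ge1$ collects all $N$ words of its children and orders them so that their displacements satisfy~\eqref{eq:steinitz}. It cuts this list after the positions $\lfloor iN/m_u\rfloor$ and concatenates each of the $m_u$ parts.
\end{itemize}
A complete filling thus yields an order of all the vectors. The next statement, proved in Appendix~\ref{app:structure}, says that templates of bounded size are enough.

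\begin{proposition}\label{prop:structure}
There are computable $\gamma=\gamma(d,\delta)$ and $s=s(d,\delta)$ with the following property. Suppose that some order of $a_1,\dots,a_n$ has its set $K$ of partial sums in the unit ball. Then some template with at most $s$ nodes has a complete exact filling, and every complete filling of that template assembles into an order whose partial sums are all within $\delta$ of $K$.
\end{proposition}

We can now state the payment algorithm. Given a rational $\eps\in(0,1]$, put $\zeta=\eps/(2k)$, $d=k$ and $\delta=\zeta/(2\Lambda)$.
\begin{enumerate}
\item Enumerate the vectors $b$ for which each $b_\alpha-\underline b_\alpha$ is a multiple of $\zeta$ in $[0,k+1]$. For each one, let $\ell_\alpha$ be the smaller of $h_\alpha+b_\alpha$ and the number of payments, and form the vectors of the extended batch.
\item For each such $b$ and each template with at most $s(d,\delta)$ nodes, solve the program of Section~\ref{sec:templates}.
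\item Whenever it is feasible, convert the solution into a filling, assemble it, and delete the withdrawals and deposits.
\item Among the resulting orders and FIFO, return one with the smallest $B$.
\end{enumerate}

\section{Results and Discussion}\label{sec:results}

We bound the running time first and then the quality of the solution. We then compare the result with earlier guarantees and show which of its restrictions are necessary.

\subsection{Computation Time}\label{sec:time}

The number of templates, and the number of integer variables in each program, depend only on $d$ and $\delta$. By Lenstra's theorem~\cite{Len}, a mixed-integer linear program can be solved in time equal to a computable function of the number of integer variables, times a fixed polynomial in its encoding length. Rounding and assembly take polynomial time. In the payment algorithm, the number of vectors $b$ depends only on $k$ and $\eps$, and each extended batch has at most $(3k+1)n$ payments.

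\subsection{Solution Quality}

Running Sections~\ref{sec:templates} and~\ref{sec:assembly} on every template, and applying Proposition~\ref{prop:structure} and Lemma~\ref{lem:round}, gives a general result on ordering vectors.

\begin{theorem}\label{thm:vectors}
Given vectors in $\mathbb Q^d$ and a rational $\delta\in(0,1]$, a deterministic algorithm computes a list of orders with the following property. For every order whose set $K$ of partial sums lies in the unit ball, some listed order has all of its partial sums within $\delta$ of $K$. The running time is a computable function of $d$ and $\delta$, times a fixed polynomial in the input length.
\end{theorem}

Our main result follows.

\begin{theorem}\label{thm:main}
For every batch, all rational opening positions $h\ge0$ and every rational $\eps\in(0,1]$, the payment algorithm returns an order $\sigma$ that is no worse than FIFO and satisfies
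\[
B(\sigma)\le B^*+\eps\vmax\qquad\text{and}\qquad L(\sigma)\le(1+\eps)L^* .
\]
Its running time is a computable function $f(k,\eps)$ times a fixed polynomial in the input length.
\end{theorem}

\begin{proof}
Take $\vmax=1$ and let $\pi^*$ be optimal. By~\eqref{eq:box}, step 1 considers a vector $b$ with $b_\alpha(\pi^*)\le b_\alpha\le b_\alpha(\pi^*)+\zeta$ for all $\alpha$. The corresponding $\ell$ funds $\pi^*$, since a participant whose balance is capped at $n$ can still make all of its payments.

By Lemma~\ref{lem:bounded} and Theorem~\ref{thm:vectors}, the algorithm finds an order of the extended batch in which no participant's balance falls below $-2\Lambda\delta=-\zeta$. Now delete the withdrawals and deposits, and start from $\ell$. At each time, a participant's balance equals its balance in the extended order, plus its withdrawals still to come, plus its deposits already made. It is therefore at least $-\zeta$.

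Since $\ell\le h+b$, this order requires at most $b_\alpha+\zeta\le b_\alpha(\pi^*)+2\zeta$ from each participant. Summing gives $B(\sigma)\le B^*+\eps$. The bound on $L$ follows from $\vmax\le L^*$, and the running time from Section~\ref{sec:time}.
\end{proof}

The argument treats each participant separately. If any given allocation of liquidity funds some order, it finds an order funded by that allocation plus $\eps\vmax$ per participant. This is useful when participants can reject the pre-processor's proposal.

\subsection{Comparison with Earlier Guarantees}

\begin{corollary}
The stock size problem and the alternating stock size problem each have an EPTAS.
\end{corollary}

\begin{proof}
A sequence with sum zero can be rotated to begin just after its smallest partial sum. Its partial sums are then nonnegative, and their range is unchanged. So in both problems it suffices to minimize the range. For the stock size problem, read the positive and negative numbers as payments in the two directions between two participants with $h=0$. The range is then $L$, and Theorem~\ref{thm:main} applies.

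For the alternating problem, let $\mu$ be the largest absolute value. The optimum lies between $\mu$ and $2\mu$~\cite{NRS}. Map each number $x$ to the vector $(x/(3\mu),\operatorname{sign}(x)/3)$, so that an optimal order stays in the unit disc. Apply Theorem~\ref{thm:vectors} with $\delta=\eps/6$. In the order that it guarantees, the second coordinate of each partial sum is a multiple of $1/3$ within $\delta$ of $\{0,1/3\}$, so the signs alternate. The range exceeds the optimum by at most $6\mu\delta=\eps\mu$. The smallest partial sum occurs at an even position, so the rotation preserves alternation.
\end{proof}

This improves the ratios $3/2$ of~\cite{KKRW} and $1.79$ of~\cite{NRS}.

\subsection{Limits to Further Improvement}

\begin{proposition}\label{prop:hard}
Suppose that $\mathrm P\ne\mathrm{NP}$.
\begin{enumerate}
\item[(a)] Even for $k=2$, no polynomial-time algorithm approximates $B^*$ within any multiplicative factor, and neither bound of Theorem~\ref{thm:main} can be achieved in time polynomial in the input length and $1/\eps$.
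\item[(b)] For some constant $\eps>0$, neither bound can be achieved in polynomial time when $k$ is unrestricted, even if $h=0$.
\end{enumerate}
\end{proposition}

The reductions are in Appendix~\ref{app:hard}. They show that an additive error in $B$, and a superpolynomial dependence on each of $k$ and $1/\eps$, are unavoidable. They also apply to bounded-error quantum algorithms, unless $\mathrm{NP}\subseteq\mathrm{BQP}$.

\section{Conclusions and Future Work}\label{sec:concl}

For any fixed number of participants, a classical polynomial-time algorithm can reorder a batch so that its liquidity need exceeds the optimum by an arbitrarily small fraction of one payment. This gives the problem of~\cite{McM} a guarantee at every batch size. It also settles the approximability of the stock size problem, which has an EPTAS and, unless $\mathrm P=\mathrm{NP}$, no fully polynomial scheme.

Two questions remain. The first is how far $f(k,\eps)$ can be reduced. Any template with a complete filling yields a valid order, so a small library of templates could be tested on settlement data. The second concerns the whole day. Like~\cite{McM}, we optimize each batch given the earlier ones, and this need not minimize the mNDP at the close of business.

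\appendix

\section{Bounding the Balances}\label{app:bounded}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Make all withdrawals, then follow the funded order, and then make all deposits. This \emph{reference order} keeps the $k$ participants nonnegative. We give $\omega$ the opening balance $\Lambda$ and construct an order that keeps all $k+1$ accounts nonnegative. This suffices, because their total is constant and less than $\Lambda+k$.

\emph{Two trees.} The weight of an arc $(\alpha,\beta)$ is the total value that $\alpha$ pays to $\beta$. Put $T_j=(6k^4)^{k+1-j}$ and start with $R=\{\omega\}$. While some arc leaving $R$ has weight at least $T_{|R|}$, add its head to $R$. Let $T=T_{|R|}\ge1$ when this stops. Every arc leaving $R$ has weight less than $T$. The arcs that were used form a spanning tree of $R$, directed away from $\omega$, with weights at least $6k^4T$.

Let $X\subseteq R\setminus\{\omega\}$ be nonempty. A tree arc enters $X$, and the inflow and outflow of $X$ differ by less than $k$. At most $k^2T$ flows from $X$ out of $R$. So at least $6k^4T-k-k^2T\ge4k^4T$ flows from $X$ to $R\setminus X$, and one of the at most $k^2$ arcs that carry it has weight at least $4k^2T$. Since this holds for every $X$, there is a second spanning tree of $R$, directed toward $\omega$, with weights at least $4k^2T$.

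On each arc of the first tree, select \emph{opening payments} with a total in $[(kT+1)c-1,(kT+1)c]$, where $c\le k$ is the size of the subtree below the arc. On each arc of the second tree, select \emph{closing payments} with a total in $[2c-1,2c]$, where $c$ is now the subtree size in that tree. The selections exist and can be made disjoint, because payments are at most 1 and $k(kT+1)+2k\le4k^2T$. Each participant in $R\setminus\{\omega\}$ has a net gain of at least $kT$ from the opening payments, and a net loss of at least 1 from the closing payments.

\emph{The order.} Settle the payments in five steps.
\begin{enumerate}
\item Make the opening payments, working away from $\omega$. Each participant receives before it pays, and $\omega$ spends at most $k(kT+1)\le\Lambda-kT$.
\item Make all payments from $R$ to its complement. Each account in $R$ holds at least $kT$, which is enough.
\item Make all payments sent by participants outside $R$, in the reference order. They have already received everything due from $R$, so their balances are at least those of the reference order.
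\item Make all remaining payments except the closing ones. These lie within $R$. Afterwards every participant in $R$ will hold at least 1, and $\omega$ will hold at least $\Lambda-3k\ge1$. Lemma~\ref{lem:greedy} therefore supplies an order.
\item Make the closing payments, working toward $\omega$. Each participant pays after its last receipt, so its balance decreases to its nonnegative closing value.\qedhere
\end{enumerate}
\end{proof}

\section{Rounding the Solver's Output}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Fix the integer variables, and fix the sums $S_u$ at the leaves. The latter are at most $ds$ scalar equations. Compute a vertex $x$ of the polytope defined by these equations, by~\eqref{eq:milp} and by $x\ge0$. Call a vector $a_i$ \emph{split} if some $x_{iu}$ is fractional.

Within a subcube, view the fractional variables as edges between vectors and leaves. The sums in~\eqref{eq:milp} are integers, so no node has degree one. A subcube with a split vector therefore has an even cycle, and an alternating perturbation along it preserves~\eqref{eq:milp}. If more than $ds$ subcubes had split vectors, a nonzero combination of these perturbations would also preserve the leaf sums. This is impossible at a vertex.

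If $\phi$ vectors are split, there are at least $2\phi$ fractional variables. Their columns are linearly independent and involve at most $\phi+ds\cdot s+ds$ equations. Hence $\phi\le ds(s+1)$.

Within each subcube, reassign the split vectors integrally so that every count $y_{Cu}$ is preserved. This is possible because a leaf that accepts one vector of a subcube accepts all of them. No $n_u$ changes, and each $S_u$ changes by at most $\phi\theta\le\gamma$.
\end{proof}

\section{Existence of a Bounded Template}\label{app:structure}

Here we prove Proposition~\ref{prop:structure}. Number the vectors in the unknown order, so that $p_t=a_1+\dots+a_t$ and $K=\{p_0,\dots,p_n\}$. We call this order \emph{the walk}.

The idea is as follows. When the walk keeps returning to a small region, its excursions have small displacements and can be permuted at little cost. Permuting them lets us steer the walk within some subspace. On further returns, either we gain a new direction in which to steer, or the total motion in the other directions is bounded. The first outcome can be nested at most $d$ times. In the second, we can steer the return points onto a curve of bounded length, and this gives a template of bounded size.

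\subsection{Tame Pieces}

A \emph{piece} is a pair $(p,I)$ with $p\in\R^d$ and $I\subseteq\{1,\dots,n\}$. It starts at $p$, has displacement $z(I)=\sum_{i\in I}a_i$, and ends at $p+z(I)$. It is \emph{$(E,D)$-tame} if some template satisfies two conditions:
\begin{enumerate}
\item[(i)] It has an exact filling, with root multiplicity one, that uses precisely the vectors in $I$.
\item[(ii)] Let $W$ be any word assembled at its root from any filling, with any multiplicity and any of the input vectors. Then the displacement of $W$ is within $E$ of $z(I)$. Moreover, when $W$ is started at $p$, the position after each of its steps is within $D$ of $K$.
\end{enumerate}
We call $E$ the \emph{accuracy} and $D$ the \emph{margin}. Increasing either preserves tameness. Empty pieces count as tame, and are omitted when templates are built. A one-leaf template shows that each single step $(p_{i-1},\{i\})$ is $(\gamma,\gamma)$-tame.

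In the next three lemmas the sets $I_j$ are disjoint, $I$ is their union, and the given templates have at most $s$ nodes. Let $\nu(s)$ be the number of templates with at most $s$ nodes.

\begin{lemma}[Chains]\label{lem:chain}
Let $(q_j,I_j)$ be $(E_j,D)$-tame for $j=1,\dots,A$. Suppose that $p+\sum_{i<j}z(I_i)$ is within $\rho$ of $q_j$ for every $j$. Then $(p,I)$ is $(\sum_jE_j,\ D+\rho+\sum_jE_j)$-tame, with at most $1+As$ nodes.
\end{lemma}

\begin{proof}
Place the templates under a chain node. Condition (i) is immediate. In an assembled word the displacement errors add, and the $j$th part starts within $\rho+\sum_{i<j}E_i$ of $q_j$.
\end{proof}

\begin{lemma}[Bags]\label{lem:bag}
Let $\gamma\le E\le g$ and $\rho\le1$. Consider any number of $(E,D)$-tame pieces $(q_j,I_j)$ with $|z(I_j)|\le g$. Suppose that every $q_j$ is within $\rho$ of both $p$ and $p+z(I)$. Then $(p,I)$ is $(12dg,\ D+\rho+12dg)$-tame, with at most $1+s\nu(s)$ nodes.
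\end{lemma}

\begin{proof}
We may assume that $I\ne\emptyset$, so $|z(I)|\le2$. Create a bag labelled with the cube that contains $z(I)$, and give it one child for each \emph{distinct} template among the pieces. Exact fillings of the same template on disjoint sets can be added, because closed cubes are convex. This proves (i).

For (ii), take any filling with root multiplicity $m\ge1$ and total sum $S$. By~\eqref{eq:f3}, $|S/m-z(I)|\le2\gamma$. Each of the $N$ words of the children has displacement at most $g+E\le2g$ in norm, so $|S/N|\le2g$.

Let $t_i=\lfloor iN/m\rfloor$ and $t_{i-1}\le t\le t_i$. There is a $\lambda\in[0,1]$ with $|t-t_{i-1}-\lambda N/m|\le1$, and we can take $\lambda=1$ when $t=t_i$. Two applications of~\eqref{eq:steinitz} give
\[
|Y_t-Y_{t_{i-1}}-\lambda z(I)|\le 8dg+2g+2\gamma\le12dg .
\]
The case $t=t_i$ gives the accuracy. For the margin, start the $i$th assembled word at $p$. Each child word in it then starts within $12dg$ of the segment from $p$ to $p+z(I)$, and hence within $\rho+12dg$ of every $q_j$. Now apply (ii) to a piece whose template produced that child word.
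\end{proof}

The error in Lemma~\ref{lem:bag} does not depend on the number of pieces. This allows us to handle arbitrarily long sequences of pieces, provided that their endpoints follow a short curve. Put $\Gamma=10d^2$.

\begin{lemma}[Short curves]\label{lem:curve}
Let $\gamma\le E\le6^{-3}$. Let $(q_{t-1},I_t)$ be an $(E,D)$-tame piece ending at $q_t$, for $t=1,\dots,m$. Suppose that there are points $\tilde q_0,\dots,\tilde q_m$ with
\[
|q_t-\tilde q_t|\le E\quad\text{for all }t,\qquad \sum_{t=1}^m|\tilde q_t-\tilde q_{t-1}|\le\Gamma .
\]
Then $(q_0,I)$ is $(E',D+E')$-tame with $E'=1600d^3E^{1/3}$. The size of its template has a computable bound in terms of $d,\gamma,E$ and $s$.
\end{lemma}

\begin{proof}
Let $\tau=E^{1/3}$, and give piece $t$ the weight $|\tilde q_t-\tilde q_{t-1}|$. Its displacement has norm at most its weight plus $2E$. Call the piece \emph{large} if its weight exceeds $\tau^2$. There are at most $\Gamma/\tau^2$ large pieces, and the others have displacements of norm at most $3\tau^2$.

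Divide the sequence into blocks by alternately taking a maximal, possibly empty, block of weight at most $\tau$ and then a single piece. Each such pair weighs more than $\tau$, so there are at most $2\Gamma/\tau+1\le3\Gamma/\tau$ blocks. A block that weighs more than $\tau$ is a single large piece, and we leave it unchanged.

Consider a block of weight at most $\tau$ that runs from $q$ to $q'$. The endpoints of its pieces are within $\tau+2E\le3\tau$ of each other. It has at most $1/\tau$ large pieces, so the norms of their displacements sum to at most $\tau+2E/\tau\le3\tau$. Move these pieces to the end of the block. Each now starts within $3\tau$ of $q'$, and so within $6\tau$ of its original start. The other pieces together lead from $q$ to a point within $3\tau$ of $q'$. By Lemma~\ref{lem:bag} with $g=3\tau^2$ and $\rho=6\tau$, they form a single $(36d\tau^2,\ D+6\tau+36d\tau^2)$-tame piece.

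Apply Lemma~\ref{lem:chain}, with $\rho=6\tau$, to all these bags and all the large pieces. Their number is at most $3\Gamma/\tau+\Gamma/\tau^2$. The accuracy is at most
\[
\frac{3\Gamma}{\tau}\cdot36d\tau^2+\frac{\Gamma}{\tau^2}\cdot\tau^3\le109\,d\Gamma\tau .
\]
The margin is at most $D+12\tau+36d\tau^2+109d\Gamma\tau\le D+160d\Gamma\tau=D+E'$.
\end{proof}

\subsection{Hubs and Parameters}

A \emph{stretch} is a piece $(p_a,\{a+1,\dots,b\})$ of the walk, where $a\le b$. A \emph{hub} is a stretch that has been cut into consecutive stretches, called its \emph{grains}. Its \emph{diameter} is the diameter of its set of cut points, including both ends. If its grains have displacements $y_j$, its \emph{zonotope} is
\[
Z=\Big\{\sum_j\lambda_jy_j:\ -\tfrac12\le\lambda_j\le\tfrac12\Big\}.
\]
It is an \emph{$r$-hub} if $Z$ contains the unit ball of some $r$-dimensional linear subspace. An empty stretch is a $0$-hub, and there are no $(d+1)$-hubs.

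We choose the scales from coarse to fine. Let $\eta_{d+1}=\delta/8$. For $r=d,d-1,\dots,0$, partition the unit ball into $M_r$ cells of diameter at most $\eta_{r+1}/2$. Then choose a rational $\eta_r>0$ so small that the numbers
\begin{equation}\label{eq:scales}
E_{r,0}=12d\eta_r,\qquad E_{r,j}=2400d^3E_{r,j-1}^{1/3}
\qquad\text{satisfy}\qquad\sum_{j=0}^{M_r}E_{r,j}\le\eta_{r+1}.
\end{equation}
This is possible because $M_r$ is already fixed and each $E_{r,j}$ tends to zero with $\eta_r$. The $E_{r,j}$ increase with $j$. Finally, put $\gamma=\eta_0$, $D_0=\gamma$ and $D_{r+1}=D_r+4\eta_{r+1}$. Since $\eta_r\le\eta_{r+1}/12$, we have $D_{d+1}\le\delta$.

\subsection{Induction on the Dimension}

\begin{lemma}\label{lem:induct}
For each $r=0,\dots,d+1$, the walk can be cut into stretches $P_0H_1P_1\cdots H_mP_m$, with $m\ge0$, as follows. Each $H_i$ is an $r$-hub of diameter at most $\eta_r$. Each $P_i$ and each grain is $(\eta_r,D_r)$-tame, with a template whose size has a computable bound in terms of $d$ and $\delta$.
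\end{lemma}

\begin{proof}
Call the $P_i$ \emph{links}. For $r=0$, take the single steps as links, with empty hubs between them.

Assume the statement for some $r\le d$, and call its hubs \emph{old}. Write $g=\eta_r$, $\eta=\eta_{r+1}$ and $E_j=E_{r,j}$, and put
\[
F_j=D_r+3\eta+E_0+\dots+E_j .
\]
By~\eqref{eq:scales}, $12dg\le\eta\le1/8$ and $F_j\le D_{r+1}$.

We process the cells $j=1,\dots,M_r$ in turn, keeping an alternating sequence of links and hubs. After stage $j$, three properties will hold: no old hub starts in the first $j$ cells; every link is $(E_j,F_j)$-tame; and every hub that is not old meets the requirements for $r+1$. These hold for $j=0$.

At stage $j$, consider each maximal run of consecutive hubs that are old and start in cell $j$. After renumbering, write the run and its adjacent links as
\[
P_0\,H_1P_1\cdots P_{m-1}H_m\,P_m .
\]
Distinct runs are separated by another hub, so they share no link and can be treated independently. Regard $H_1P_1\cdots P_{m-1}H_m$ as one merged hub, whose grains are the old grains and $P_1,\dots,P_{m-1}$. Its diameter is at most $\eta/2+2g\le\eta$, and its grains are $(\eta,D_{r+1})$-tame. Let $Z$ be its zonotope.

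If the merged hub is an $(r+1)$-hub, we keep it as a new hub. Otherwise, we show in four steps that the whole stretch $P_0H_1\cdots H_mP_m$ is $(E_j,F_j)$-tame, and we make it a single link.

\medskip
\emph{Step 1: the motion outside some subspace is bounded.}
John's theorem~\cite{John}, applied to the symmetric convex body $Z$ in its linear span, gives a centred ellipsoid $\mathcal E$ with $\mathcal E\subseteq Z\subseteq\sqrt d\,\mathcal E$. This span has dimension at least $r$, because $Z$ contains the zonotope of $H_1$. Let $V$ be the span of the $r$ longest axes of $\mathcal E$. Any other semi-axis is shorter than 1, since otherwise $Z$ would contain an $(r+1)$-dimensional unit ball. Hence $Z$ lies within $\sqrt d$ of $V$.

Write $y^\parallel$ and $y^\perp$ for the components of a vector in $V$ and in $V^\perp$. For a unit vector $e\in V^\perp$, the maximum of $\langle e,\cdot\rangle$ on $Z$ is $\frac12\sum_y|\langle e,y\rangle|$, where $y$ ranges over the displacements of the merged hub's grains. Summing over an orthonormal basis of $V^\perp$ gives
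\begin{equation}\label{eq:transverse}
\sum_y|y^\perp|\le2d^{3/2}\le2d^2 .
\end{equation}
Call $H_t$ \emph{good} if its own grains contribute at most 1 to this sum, and \emph{bad} otherwise. At most $2d^2$ hubs are bad.

\medskip
\emph{Step 2: steering inside each hub.}
Fix a point $o$ of cell $j$. Let $H_t$ be good, with start $p$, grain displacements $y_i$ and zonotope $Z_t$. Let $c=p+\frac12\sum_iy_i$. Then $c$ is within $g$ of every cut point of $H_t$, and $|o-c|\le\eta$.

The zonotope $Z_t$ lies within $1/2$ of $V$, and it contains the unit ball of an $r$-dimensional subspace $V_t$. Thus $|x^\parallel|\ge|x|/2$ for all $x\in V_t$. The projection from $V_t$ to $V$ is therefore injective, and it is onto because the dimensions agree. Choose $x\in V_t$ with $x^\parallel=(o-c)^\parallel$. Then $|x|\le2\eta\le1$, so $x\in Z_t$ and
\[
c+x=p+\sum_i\lambda_iy_i\qquad\text{for some }\lambda_i\in[0,1].
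\]
A vertex of the set of such $\lambda$ has at most $d$ fractional entries. Round these down, let $J$ be the set of grains with $\lambda_i=1$, and put
\[
q_t=p+\sum_{i\in J}y_i,\qquad \tilde q_t=o^\parallel+q_t^\perp .
\]
Since $|y_i|\le g$, the point $q_t$ is within $dg$ of $c+x$. Hence $|q_t-\tilde q_t|\le dg$, and $q_t$ is within $2\eta+(d+1)g\le3\eta$ of every cut point of $H_t$. For a bad hub, take $J=\emptyset$ and let $q_t=\tilde q_t$ be its start. The same two bounds then hold.

In either case, split $H_t$ into two pieces. The grains in $J$ lead from its start to $q_t$, and the others lead from $q_t$ to its end. The grains of an old hub are still $(g,D_r)$-tame. By Lemma~\ref{lem:bag} with $\rho=3\eta$, both pieces are $(E_0,F_0)$-tame.

\medskip
\emph{Step 3: the points $\tilde q_t$ follow a short curve.}
Let $q_0=\tilde q_0$ be the start of $P_0$, and let $q_{m+1}=\tilde q_{m+1}$ be the end of $P_m$. For $1\le t<m$, the differences $q_{t+1}-q_t$ are sums over disjoint sets of grains of the merged hub. By~\eqref{eq:transverse}, the $V^\perp$-components of $\tilde q_1,\dots,\tilde q_m$ have total variation at most $2d^2$.

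The $V$-component equals $o^\parallel$ at a good hub, and is within $\eta/2$ of it at a bad hub. So these components also have total variation at most $2d^2$. The first and last segments have length at most 3 each, because $q_0,q_{m+1}\in K$ and every $\tilde q_t$ is within $3\eta+dg\le1$ of $K$. The total length is at most $4d^2+6\le\Gamma$.

\medskip
\emph{Step 4: forming the link.}
The piece from $q_t$ to $q_{t+1}$ consists of the link $P_t$ and at most two of the pieces from Step 2. By Lemma~\ref{lem:chain} with $\rho=0$, it is $(3E_{j-1},F_{j-1}+3E_{j-1})$-tame. Lemma~\ref{lem:curve} applies with $E=3E_{j-1}$, because $\gamma\le dg\le E$ and $6E^{1/3}\le E_j\le1$. Since
\[
3E_{j-1}+1600d^3(3E_{j-1})^{1/3}\le2400d^3E_{j-1}^{1/3}=E_j ,
\]
the whole stretch is $(E_j,F_j)$-tame. This completes stage $j$.

\medskip
After stage $M_r$ no old hub remains, and every link is $(\eta,D_{r+1})$-tame. In each stage, a new template arises from earlier ones through one round of each of Lemmas~\ref{lem:bag}, \ref{lem:chain} and~\ref{lem:curve}. Their size bounds do not involve the length of the run, and the number of stages depends only on $d$ and $\delta$. This gives the required bound on the sizes.
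\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take $r=d+1$ in Lemma~\ref{lem:induct}. There are no $(d+1)$-hubs, so the entire walk is a single link, with margin $D_{d+1}\le\delta$. Conditions (i) and (ii) for its template give the two assertions of the proposition.
\end{proof}

\section{Hardness Reductions}\label{app:hard}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
(a) In \textsc{3-Partition}, we are given $3m$ integers strictly between $T/4$ and $T/2$ with sum $mT$, and we ask whether they can be divided into groups of sum $T$. This is NP-complete even when $T$ is polynomially bounded~\cite{GJ}. Let $h=(T,0)$. Participant 1 pays these integers to participant 2, who makes $m$ payments of value $T$ in return.

With no additional liquidity, participant 2 must hold all the funds in the system before each of its payments. So $B^*=0$ if the partition exists, and $B^*\ge1$ otherwise. A multiplicative guarantee for $B$ would distinguish these cases. So would either bound of Theorem~\ref{thm:main} with $\eps=1/(2T)$.

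(b) Let $G$ be a loopless directed multigraph in which each vertex $x$ has indegree and outdegree both equal to $\deg x\ge1$. Create participants $x^-$ and $x^+$, with an \emph{internal} payment of $\deg x$ from $x^-$ to $x^+$. For each arc $xy$, create a unit payment from $x^+$ to $y^-$. Let $h=0$. We claim that $B^*=L^*$ is the least number of backward arcs in an ordering of the vertices of $G$.

Given a vertex ordering, let each vertex in turn make its internal payment and then its unit payments. It is enough to give each $y^-$ one unit for every backward arc entering $y$. Conversely, given a payment order $\pi$, order the vertices by their internal payments. A backward arc $xy$ is paid either before the internal payment of $x$ or after that of $y$. There are at most $b_{x^+}(\pi)$ arcs of the first kind for each $x$, and at most $b_{y^-}(\pi)$ of the second kind for each $y$. This proves the claim.

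Now take a cubic graph with $N$ vertices and minimum vertex cover of size $c\ge N/2$. Following Karp~\cite{Karp}, create an arc $v_0v_1$ for each vertex $v$, and arcs $u_1v_0$ and $v_1u_0$ for each edge $uv$. In a set of arcs meeting every cycle, an arc entering $v_0$ can be replaced by $v_0v_1$. A set of arcs $v_0v_1$ meets every cycle exactly when the vertices $v$ form a cover. So the least number of backward arcs is $c$.

Balance the degrees by adding a vertex $w$, with two arcs $v_0w$ and two arcs $wv_1$ for each $v$. Moving the first vertex of an ordering to the end now preserves the number of backward arcs, so we may put $w$ first. It follows that $L^*=2N+c\le5c$. An order with $L\le(1+\eps)L^*$ thus yields, in polynomial time, a vertex cover of size at most $(1+5\eps)c$. For some constant $\eps>0$, finding such a cover in cubic graphs is NP-hard~\cite{AK}. The additive bound implies the multiplicative one, so it is excluded too.
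\end{proof}

\end{document}
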